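\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\res}{\restriction}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[The optimal chain condition for homogeneity]{The optimal chain condition for the homogeneity of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal chain condition in a homogeneity theorem of Motorov, Geschke and Shelah. Call a Boolean algebra $\sigma$-$t$-bounded if its nonzero elements fall into countably many classes such that, in each class, every sufficiently long sequence has $t$ terms with nonzero meet.

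We prove that a Boolean algebra $B$ is homogeneous whenever
\begin{itemize}
\item[(i)] some ultrafilter of $B$ is countably generated,
\item[(ii$'$)] $B$ fails to be $\sigma$-$t$-bounded for some $t\geq2$, and
\item[(iii)] each nonzero element has finitely many automorphic images with join $1$.
\end{itemize}
The earlier theorem requires an uncountable antichain, while the new one applies to some $\sigma$-linked algebras. It is best possible: an algebra $A$ embeds into the completion of a nonhomogeneous algebra satisfying (i) and (iii) if and only if $|A|\leq2^{\aleph_0}$ and $A$ is $\sigma$-$t$-bounded for all $t$. The embedding can be taken to be regular.

Finally, we construct a separable, first countable, homogeneous Boolean space whose clopen algebra is not homogeneous, although no probability measure is invariant under its autohomeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

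A Boolean algebra $B$ is called {\em homogeneous} when it is isomorphic to all its relative algebras $B\res a$, $a\neq0$. For the Stone space $X$ of $B$ this says that all nonempty clopen sets are homeomorphic. The space $X$ itself is called {\em homogeneous} when its group $\Aut(X)$ of autohomeomorphisms acts transitively.

The second property does not imply the first. Van Douwen \cite{vandouwen} found a first countable homogeneous Boolean space with a measure that agrees on homeomorphic clopen sets. On the other hand, Motorov \cite{motorov} announced that the implication holds for first countable Boolean spaces that fail the countable chain condition (c.c.c.). Geschke and Shelah \cite[Theorem 2.5]{gs} proved the following stronger statement.

\begin{thm}[Geschke and Shelah]\label{old}
A Boolean algebra $B$ is homogeneous whenever
\begin{itemize}
\item[(i)] some ultrafilter of $B$ is countably generated,
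\item[(ii)] $B$ has an uncountable antichain, and
\item[(iii)] each nonzero element has finitely many automorphic images with join $1$.
\end{itemize}
\end{thm}

In terms of $X$, (i) asks for a point of countable character and (iii) for the density of all $\Aut(X)$-orbits. The criterion behind this theorem, which concerns $\pi$-bases of clopen copies of $X$, has been studied by Matveev \cite{matveev}, de la Vega \cite{vega} and Medini \cite{medini}. We know of no earlier weakening of (ii).

We find out exactly how far (ii) can be weakened. For $t\geq2$ we consider the analogue, for meets of $t$ elements, of the $\sigma$-bounded chain condition of Horn and Tarski \cite{ht}. The failure of any one of these conditions can replace (ii), by Theorem \ref{positive}. The proof refines the packing argument of \cite{gs}. For each $t$ there are $\sigma$-$t$-linked algebras to which the result applies.

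Most of the work goes into the converse, Theorem \ref{exact}. Every algebra of size at most $2^{\aleph_0}$ that satisfies all these chain conditions is a regular subalgebra of the completion of a nonhomogeneous algebra with (i) and (iii). The bound on the size is necessary. Thus no further chain condition inherited by subalgebras and completions follows from (i), (iii) and nonhomogeneity. For instance, there need not be a strictly positive measure.

Van Douwen's example suggests that, at least for first countable homogeneous spaces, an invariant measure might be the only obstacle to the homogeneity of the clopen algebra. Theorem \ref{nomeasure} shows that this is false too. All our theorems are proved in ZFC.

The construction combines several known methods. We use partial actions of free groups on spaces of trees, as do Ara and Exel \cite{ae}, and we obtain points of countable character by a device modelled on the Pixley--Roy topology. Paradoxical decompositions are excluded with the monoid-valued measures of Dobbertin \cite{dobbertin} and an embedding theorem of Wehrung \cite{wehrung}. The closest earlier work here is that of Boldrini and Prasad \cite{bp}. They used such measures to construct minimal actions of countable groups on $2^\omega$ that have no invariant measure and yet cannot compress the space into every nonempty clopen set. We have in addition to accommodate a given uncountable algebra and to control {\em all} homeomorphisms. For the latter we diagonalize in the tradition of Sierpi\'nski and van Douwen. A related construction under $\diamondsuit$ appears in \cite{vega}.

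\section{Weakening the chain condition}

We write $\Ult(B)$ for the Stone space of $B$ and $B^+$ for $B\setminus\{0\}$. All Boolean algebras have $0\ne1$. For a Boolean space $X$, the completion of the clopen algebra $\Clop(X)$ is the regular open algebra $\RO(X)$. A {\em copy} of a space $U$ in $X$ is a clopen subset of $X$ homeomorphic to $U$.

\begin{defn}
Let $2\leq t<\omega$. A set $P\subseteq B^+$ is {\em $t$-bounded} if for some $n$, every sequence of $n$ elements of $P$ has $t$ terms with nonzero meet. Repetitions are allowed in the sequence. The algebra $B$ is {\em $\sigma$-$t$-bounded} if $B^+$ is a countable union of $t$-bounded sets.
\end{defn}

For $t=2$ this is the $\sigma$-bounded chain condition, which implies the c.c.c. If we can always take $n=t$, then $B$ is {\em $\sigma$-$t$-linked}. Both properties pass to subalgebras and to completions.

A sequence of sets {\em converges} to $x$ if each neighborhood of $x$ includes almost all of its terms. We use the following result of Matveev \cite[Proposition 3]{matveev}. A proof is also given in \cite[Appendix A]{medini}.

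\begin{lemma}\label{matveev}
Let $X$ be a Boolean space in which some sequence of nonempty open sets converges to a point. If every nonempty open set includes a copy of $X$, then $\Clop(X)$ is homogeneous.
\end{lemma}

A point of countable character provides such a sequence. Hence the next theorem weakens both (i) and (ii).

\begin{thm}\label{positive}
Let $X$ be a Boolean space in which all $\Aut(X)$-orbits are dense and some sequence of nonempty open sets converges to a point. If $\Clop(X)$ fails to be $\sigma$-$t$-bounded for some $t\geq2$, then it is homogeneous.
\end{thm}

\begin{proof}
Suppose that $\Clop(X)$ is not homogeneous and fix $t$. We show that $\Clop(X)$ is $\sigma$-$t$-bounded. If one point of $X$ is isolated, then all are, and $X$ is finite. So assume that no point is isolated.

Let $(U_n)_{n\in\omega}$ be a convergent sequence of nonempty clopen sets. As the orbit of the limit is dense, each nonempty open set includes an automorphic image of $U_n$ for almost all $n$. By compactness and the density of all orbits, $X$ is covered by a finite number $m_n$ of automorphic images of $U_n$. Thus $m_n\times U_n$ includes a copy of $X$. Lemma \ref{matveev} gives a nonempty open set $O$ that includes no copy of $X$, and hence no copy of any $m_n\times U_n$.

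Since $O$ has $t$ disjoint nonempty open subsets, it includes a copy of $t\times U_k$ for some $k$. Cover $X$ by finitely many copies $V_j$ of $U_k$. Let $P_{j,n}$ consist of the clopen sets $b$ such that $b\cap V_j$ includes a copy of $U_n$. These countably many families cover $\Clop(X)^+$.

Suppose that $b_i\in P_{j,n}$ for $i<m_n$ and that no $t$ of these sets meet. Choose copies $W_i\subseteq b_i\cap V_j$ of $U_n$. The map
\[
(i,x)\longmapsto\bigl(|\{i'<i:x\in W_{i'}\}|,\,x\bigr)
\]
embeds the topological sum of the $W_i$ as a clopen subset of $t\times V_j$. So $O$ includes a copy of $m_n\times U_n$, a contradiction. Hence $P_{j,n}$ is $t$-bounded.
\end{proof}

\begin{corollary}\label{necessary}
Let $B$ be nonhomogeneous and satisfy {\rm(i)} and {\rm(iii)}. Then the completion of $B$ has size at most $2^{\aleph_0}$ and is $\sigma$-$t$-bounded for all $t\geq2$.
\end{corollary}

\begin{proof}
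The second assertion follows from Theorem \ref{positive}. The points of countable character therefore form a dense first countable c.c.c.\ subspace of $\Ult(B)$. By the Hajnal--Juh\'asz inequality \cite{juhasz}, such a space has at most $2^{\aleph_0}$ points. So $B$ has a dense subset of size at most $2^{\aleph_0}$, and each element of the completion is the join of countably many of its members.
\end{proof}

For the homogeneity of a first countable space, no chain condition is needed. We include the standard argument for later use.

\begin{lemma}\label{points}
A first countable Boolean space $X$ in which all $\Aut(X)$-orbits are dense is homogeneous.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ are in different orbits. Then no homeomorphism between clopen sets maps $x$ to $y$. Otherwise we could exchange a small neighborhood of $x$ with its image and fix all other points.

Given neighborhoods $U$ of $x$ and $V$ of $y$, choose $f,g\in\Aut(X)$ with $f(x)\in V$ and $g(y)\in U$. For small clopen neighborhoods $P$ of $x$ and $Q$ of $y$, the unions $P\cup g[Q]\subseteq U$ and $f[P]\cup Q\subseteq V$ are disjoint unions. Thus $x$ and $y$ have arbitrarily small homeomorphic clopen neighborhoods.

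Choose decreasing clopen neighborhood bases $(U_n)$ at $x$ and $(V_n)$ at $y$, and homeomorphisms $f_n:U_n\to V_n$, such that $f_n[U_{n+1}]\cap V_{n+1}=\emptyset$. Exchanging these two disjoint sets shows that $U_n\setminus U_{n+1}\cong V_n\setminus V_{n+1}$. The resulting maps combine to a homeomorphism $U_0\to V_0$ taking $x$ to $y$, a contradiction.
\end{proof}

\section{Examples of nonhomogeneous Boolean algebras}

The construction has three steps. We attach to a Boolean algebra $A$ a space $X$ of labelled trees, on which a free group acts by partial homeomorphisms with dense orbits. If $A$ is $\sigma$-$t$-bounded for all $t$, we then arrange that this action cannot compress $X$ into every nonempty clopen set. Lastly we split points of $X$ so that no other homeomorphism can do so.

Let $A$ be a Boolean algebra with $\kappa:=|A|+\aleph_0\leq2^{\aleph_0}$. Let $S$ be the union of disjoint sets $S_i$, $i\in\omega$, of size $\kappa$, and let $G$ be the free group on $S$. Put $L:=A^+\times\omega$ and call $a$ the {\em value} of $(a,i)$. A subset of $L$ is {\em centered} if any finitely many of its values have nonzero meet.

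The elements of $S\cup S^{-1}\cup L$ are the {\em letters}. Assign distinct elements of $2^\omega$ to the letters, in such a way that the letters of each given value receive a dense set. By the initial segments $\lambda\res n$ of a letter $\lambda$ we mean those of the assigned sequence. For $s\in2^{<\omega}$ let $[s]:=\{z\in2^\omega:s\subseteq z\}$.

\begin{defn}
A {\em structure} consists of a set of vertices, a partial injection $v\mapsto gv$ for each $g\in S$, and three labels at each vertex $v$:
\[
c(v)\in2^\omega,\qquad N(v)\subseteq2^{<\omega},\qquad\text{a centered set }E(v)\subseteq L.
\]
We regard $(v,gv)$ as a directed edge labelled $g$. Reduced words $w\in G$ act by composition. A letter $\lambda$ {\em occurs at} $v$ if $\lambda\in E(v)$, or if $\lambda\in S\cup S^{-1}$ and $\lambda v$ is defined.

A {\em tree} is a structure whose vertices form a connected subset of the left Cayley graph of $G$ containing the {\em root} $1$, with the edges of that graph. The {\em unfolding} of a structure at $v$ is the tree $\{w\in G:wv\text{ is defined}\}$, in which $w$ has the labels of $wv$.
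\end{defn}

Code a tree by recording which $w\in G$ are vertices and which of the statements $s\subseteq c(w)$, $s\in N(w)$ and $\lambda\in E(w)$ hold. The set $\Omega$ of trees becomes a closed subspace of $2^\kappa$. If $w$ is a vertex of $x\in\Omega$, let $wx$ be the unfolding of $x$ at $w$. Each $w\in G$ thus acts as a homeomorphism between clopen subsets of $\Omega$. If $wx$ is defined, then $w'(wx)=(w'w)x$ whenever either side is defined. We write $c(x)$ and $E(x)$ for the labels at the root of $x$.

\begin{defn}
A {\em pattern} of {\em length} $\ell\in\omega$ is defined like a tree, except that it has finitely many vertices, $c(v)\in2^\ell$, $N(v)\subseteq2^{<\ell}$, and $E(v)$ is finite. Its {\em rank} is the least $i$ such that all its edge labels belong to $\bigcup_{j<i}S_j$.

Let $p$ be a pattern of length $\ell$. A vertex $v$ of a structure, or of a pattern of length at least $\ell$, {\em satisfies} $p$ if for each vertex $w$ of $p$, the vertex $wv$ is defined and
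\[
c(wv)\res\ell=c_p(w),\qquad N(wv)\cap2^{<\ell}=N_p(w),\qquad E(wv)\supseteq E_p(w).
\]
To {\em lengthen} $p$ to length $m$ is to extend each $c(v)$ to length $m$, and to add to each $N(v)$ some sequences $s$ with $\ell\leq|s|<m$ that are not initial segments of letters occurring at $v$. We allow $m=\omega$, with satisfaction defined in the same way.
\end{defn}

The construction has two parameters, to be specified later. For each pattern $p$ we are given a real $\eps(p)>0$ and an integer $f(p)$ not less than the length of $p$.

Each $g\in S$ will receive a sequence $s_g\in2^{<\omega}$ and a pattern $p_g$, whose length we denote by $\ell_g$. For $\ell_g\leq m\leq\omega$ let $p_g^m$ be the following lengthening of $p_g$ to length $m$. All $c(v)$ are extended by zeros, and all permitted sequences are added to the sets $N(v)$, except that no initial segment of $g^{-1}$ is added at the root. Consider these rules, for all vertices $v$ and all $g\in S$.
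\begin{itemize}
\item[(R0)] If $\lambda\in E(v)$, then no initial segment of $\lambda$ is in $N(v)$.
\item[(R1)] The vertex $gv$ is defined if and only if $s_g\subseteq c(v)$.
\item[(R2)] If $gv$ is defined, then it satisfies $p_g$, and $g^{-1}\res n\notin N(gv)$ for all $n\geq\ell_g$.
\item[(R3)] If $gv$ is defined, $\ell_g<m<\omega$, and $g\res n\in N(v)$ for some $n\geq f(p_g^m)$, then $gv$ satisfies $p_g^m$.
\end{itemize}
The purpose of the label $N$ is to let countably many conditions control all letters at once.

A pattern is {\em valid} if it obeys the rules with the ``if'' part of (R1) omitted. Lengthening preserves validity. The validity of a pattern of rank at most $i$ depends only on the choices made for $\bigcup_{j<i}S_j$. By recursion on $i$ we can therefore let $(p_g,s_g)$, $g\in S_i$, run through all pairs $(p,s)$ such that $p$ is valid, $p$ has rank at most $i$, and $2^{-|s|}\leq\eps(p)$.

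Let $X$ be the set of trees that obey the rules. It is closed in $\Omega$ and invariant under $G$. For a pattern $p$, let $[p]$ be the clopen set of those $x\in X$ whose root satisfies $p$.

A lengthening of a valid pattern to length $\omega$ can be {\em saturated} as follows. Whenever $s_g\subseteq c(v)$ and $gv$ is missing, attach a new copy of $p_g^\omega$ by a $g$-edge from $v$ to its root. Repeat this $\omega$ times. Since $p_g$ has no $g$-edge, the result is a tree. It belongs to $X$: the rules hold within the blocks by validity, and on the attaching edges by the definition of $p_g^\omega$.

For a valid pattern $p$, let $p^*$ be its lengthening to length $\omega$ in which all permitted sequences are added to the sets $N(v)$, and $c$ is extended by ones at the root and by zeros elsewhere. Let $x_p\in[p]$ be the saturation of $p^*$.

\begin{lemma}\label{unique}
The tree $x_p$ is the only point of $X$ whose root satisfies $p^*$. Moreover, if a vertex $gv$ of some $x\in X$ satisfies $p_g^\omega$, then its component after deleting the edge $(v,gv)$ is the saturation of $p_g^\omega$.
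\end{lemma}

\begin{proof}
Let $u$ be a vertex of the given occurrence of $p^*$ or $p_g^\omega$. Let $\lambda$ be a letter that does not occur at $u$ in this block, and that is not $g^{-1}$ if $u$ is the root of $p_g^\omega$. Then $\lambda\res n\in N(u)$ for almost all $n$. If $\lambda\in L\cup S^{-1}$, then by (R0) and (R2) it does not occur at $u$ in the whole tree. If $\lambda\in S$, then (R1) decides whether $\lambda u$ is defined. When it is, it satisfies $p_\lambda^\omega$ by (R3). Induction on the steps of the saturation finishes the proof.
\end{proof}

\begin{lemma}\label{pibase}
Every nonempty open set $U\subseteq X$ includes $[p]$ for some valid $p$.
\end{lemma}

\begin{proof}
Fix $x\in U$. There are a finite subtree $V_0$ of $x$, a finite set $\Lambda$ of letters and $\ell_0\in\omega$ with the following property. A point of $X$ belongs to $U$ if it has all vertices $v\in V_0$ and agrees with $x$ on $c(v)\res\ell_0$, on $N(v)\cap2^{<\ell_0}$, and on which letters of $\Lambda$ occur at $v$.

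Take a finite subtree of $x$, with finite subsets of its labels $E(v)$, that includes $V_0$ and all these occurrences. For each of its edges $(v,gv)$, add the vertices and the $E$-letters of the occurrence of $p_g$ at $gv$, and repeat. The process stops because ranks decrease. Choose $\ell\geq\ell_0$ such that the letters in this finite part and in $\Lambda$ have distinct restrictions to $\ell$, and such that $\ell\geq|s_g|,\ell_g$ whenever $g$ or $g^{-1}$ is among these letters.

Truncating $c$ and $N$ to length $\ell$ gives a valid pattern. For (R3), note that $m\leq f(p_g^m)\leq n<\ell$ whenever the rule applies, and that $p_g^m$ has the same vertices and $E$-letters as $p_g$. Now lengthen this pattern by one, adding $\lambda\res\ell$ to $N(v)$ whenever $v\in V_0$ and $\lambda\in\Lambda$ does not occur at $v$ in $x$. Call the result $p$. By (R0)--(R2), such a letter does not occur at $v$ in any point of $[p]$. Hence $[p]\subseteq U$.
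\end{proof}

Let $D$ be the union of the $G$-orbits of the points $x_p$, and let $C\subseteq2^\omega$ be the countable set of eventually constant sequences. From now on, $c^{-1}(z)$ means $\{x\in X:c(x)=z\}$.

\begin{lemma}\label{properties}
\begin{itemize}
\item[(a)] $D$ is dense in $X$, $|D|\leq\kappa$, $c[D]\subseteq C$, and each point of $D$ has countable character in $X$. If $d\in D$ and $wd=d$, then $w=1$.
\item[(b)] For each $z\in2^\omega$ and each nonempty open $U\subseteq X$, there is $g\in S$ whose domain in $X$ includes $c^{-1}(z)$ and is mapped into $U$.
\item[(c)] Let $\MM$ be a countable elementary submodel of a sufficiently large $H_\chi$ that contains the construction, and let $K$ be the closure of $D\cap\MM$. Then $\Clop(X)\cap\MM$ separates the points of $K$. If $x\in K$ and $w\notin\MM$ is a vertex of $x$, then $c(wx)\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Density follows from Lemma \ref{pibase}. By Lemma \ref{unique}, $x_p$ is a $G_\delta$-point of the compact space $X$. The root is its only vertex whose label $c$ is eventually $1$, so its stabilizer is trivial. Both properties pass to its orbit.

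(b) Take a valid $p$ with $[p]\subseteq U$, and $g$ with $p_g=p$ and $s_g\subseteq z$.

(c) The group $\Gamma:=G\cap\MM$ is generated by $S\cap\MM$. Consider the following condition on $x\in X$: each letter outside $\MM$ that occurs at a vertex $v\in\Gamma$ is some $g\in S$ such that $gv$ satisfies $p_g^\omega$. This condition is closed and $\Gamma$-invariant. It holds for $x_p$ if $p\in\MM$, since every vertex of $x_p$ in $\Gamma$ lies in the block $p^*$ or in a block $p_g^\omega$ with $g\in\MM$. By elementarity it holds on $D\cap\MM$, and hence on $K$.

By (R1) and Lemma \ref{unique}, a point satisfying the condition is determined by its vertices $v\in\Gamma$ and their labels $c(v)$, $N(v)$ and $E(v)\cap\MM$. At all its other vertices, $c$ is eventually $0$.
\end{proof}

By (b), each point of $X$ is moved into each nonempty open set by a homeomorphism between clopen sets. As in Lemma \ref{points}, it follows that all $\Aut(X)$-orbits are dense. Since $X$ is infinite, it has no isolated points.

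\begin{lemma}\label{embedding}
$A$ is isomorphic to a regular subalgebra of $\RO(X)$.
\end{lemma}

\begin{proof}
For $\lambda\in L$ let $U_\lambda:=\{x\in X:\lambda\in E(x)\}$. A one-vertex pattern shows that this clopen set is nonempty. Let $j(a)$ be the join in $\RO(X)$ of all $U_\lambda$ such that the value of $\lambda$ is at most $a$. Then $j$ is monotone, preserves disjointness, and maps nonzero elements to nonzero elements.

Let $\mathcal A$ be a maximal antichain in $A$. Each nonempty open subset of $j(1)$ includes a set $[p]\subseteq U_\lambda$, with $p$ valid of some length $\ell$. Since $x_p\in U_\lambda$, we have $\lambda\in E_p(1)$. Choose $a\in\mathcal A$ compatible with the meet of the values of $E_p(1)$, and a letter $\lambda'$ of value $a$ with $\lambda'\res\ell=\lambda\res\ell$. Adding $\lambda'$ to $E_p(1)$ preserves validity, so $[p]$ meets $j(a)$. Thus $j[\mathcal A]$ is a maximal antichain below $j(1)$. It follows that $j$ is a regular embedding of $A$ into $\RO(X)\res j(1)$.

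By Lemma \ref{properties}(a) and (b), there are $g_i\in S$, $i\in\omega$, whose domains cover $D$ and whose ranges are disjoint subsets of $j(1)$. After making the domains disjoint, we obtain a homeomorphism from a dense open subset of $X$ onto an open subset of $j(1)$. So $\RO(X)\cong\RO(X)\res b$ for some $b\leq j(1)$. The Cantor--Bernstein theorem for complete Boolean algebras \cite{handbook} gives $\RO(X)\cong\RO(X)\res j(1)$.
\end{proof}

We turn to the choice of the parameters. The {\em shape} of a pattern records its length, its rank, and the isomorphism type of the following labelled rooted tree. Keep $c$ and $N$, forget $E$, and replace each edge label $g$ by $g\res k$, where $k$ is least such that distinct edge labels stay distinct. There are countably many shapes. No vertex of a shape has two incoming or two outgoing edges with the same label. Hence the vertex sets of all patterns of shape $Q$ are canonically identified with one finite set $V_Q$, which carries labels $c_Q$ and $N_Q$. Patterns of shape $Q$ are {\em compatible} if for each $w\in V_Q$ the union of their labels $E(w)$ is centered.

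For all $Q$ and $w\in V_Q$ choose pairwise disjoint basic clopen sets $I_{Q,w}\subseteq2^\omega$ whose Lebesgue measure depends only on $Q$. The {\em regions}
\[
R_{Q,w}:=[c_Q(w)]\times I_{Q,w}\subseteq2^\omega\times2^\omega
\]
are pairwise disjoint, and their measure $\delta_Q$ depends only on $Q$. Put $t_Q:=3/\delta_Q$, which is an integer.

Assume now that $A$ is $\sigma$-$t$-bounded for all $t$. Then the patterns of shape $Q$ can be divided into countably many {\em classes} $P$, each with a number $n_P$ such that
\begin{equation}\label{classes}
\text{every sequence of $n_P$ members of $P$ has $t_Q$ compatible terms.}
\end{equation}
Indeed, partition $A^+$ into countably many $t_Q$-bounded pieces. Classify a pattern by the pieces that contain the meets of the values of $E(w)$, $w\in V_Q$. If a long sequence in one class has no $t_Q$ compatible terms, color each $t_Q$-set of positions by a vertex at which compatibility fails. Ramsey's theorem then contradicts the $t_Q$-boundedness of one of the pieces.

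Fix any such classes. Choose positive dyadic rationals $\eps_P$ with
\begin{equation}\label{sum}
\sum_P n_P\eps_P\leq\tfrac12,
\end{equation}
the sum being over all classes of all shapes. Put $\eps(p):=\eps_P$ for $p\in P$. Take $f(p)$ at least the length of $p$ and so large that the regions of all shapes of length greater than $f(p)$ have total measure at most $\eps(p)$. We keep these parameters through Theorem \ref{nomeasure}.

There may be no invariant real-valued measure on $X$, so we use measures with values in a commutative monoid. In such a monoid, $a\leq b$ means that $a+a'=b$ for some $a'$. The monoid is {\em conical} if $a+b=0$ implies $a=b=0$.

\begin{lemma}[Wehrung, Dobbertin, Vaught]\label{vmeasure}
Let $M$ be a countable conical commutative monoid, and let $u\in M$ satisfy $2u\not\leq u$. There are a commutative monoid $M'\supseteq M$ in which still $2u\not\leq u$, a Boolean space $Z$, and a finitely additive map $\mu:\Clop(Z)\to M'$ with $\mu(Z)=u$, such that for clopen $U,V\subseteq Z$:
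\begin{itemize}
\item[(a)] if $\mu(U)=a+b$, then $U$ splits into clopen sets of measures $a$ and $b$;
\item[(b)] if $\mu(U)=\mu(V)$, then there is a $\mu$-preserving homeomorphism of $U$ onto $V$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Section 1]{wehrung}, every conical commutative monoid embeds into a conical refinement monoid by a map that preserves and reflects $\leq$. By the L\"owenheim--Skolem theorem we may take this extension $M'$ countable. By \cite[Theorem 3.4]{dobbertin}, each nonzero element of a countable conical refinement monoid is the total mass of an additive map on a countable Boolean algebra that vanishes only at $0$ and satisfies (a). Vaught's back-and-forth argument derives (b) from these properties.
\end{proof}

For clopen $U,V\subseteq X$ write $U\preceq V$ if there are a finite clopen partition $(U_i)$ of $U$ and $w_i\in G$ such that $U_i\subseteq\dom w_i$ and the sets $w_iU_i$ are disjoint subsets of $V$.

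\begin{lemma}\label{noncompress}
There is a nonempty clopen set $O\subseteq X$ with $X\not\preceq O$.
\end{lemma}

\begin{proof}
Otherwise $X\preceq O$ holds for two disjoint sets $O$. We then obtain finitely many $w_i\in G$ and clopen subsets $U_i\subseteq\dom w_i$ of $\Omega$ such that
\begin{equation}\label{paradox}
\sum_i1_{U_i}\geq2\qquad\text{and}\qquad\sum_i1_{w_iU_i}\leq1
\end{equation}
on $X$. These are clopen conditions. By compactness there are a finite $S'\subseteq S$ and $m_0\in\omega$ such that \eqref{paradox} holds at every tree that obeys (R0), and obeys (R1)--(R3) for $g\in S'$ and $m\leq m_0$. Call these the {\em selected} rules. We may assume $m_0\geq\ell_g$ for all $g\in S'$. We shall realize the selected rules by measure-preserving maps.

Let $\mathcal P:=\{p_g^m:g\in S',\ \ell_g\leq m\leq m_0\}$. In this proof, $p$ ranges over $\mathcal P$ and $Q$ over the shapes of members of $\mathcal P$. Divide $2^\omega\times2^\omega$ into $q=4^r$ {\em cells} $[s]\times[s']$ with $|s|=|s'|=r$. Take $r$ so large that all $R_{Q,w}$ and all $[s_g]\times2^\omega$, $g\in S'$, are unions of cells, and all $q\eps(p)$ are integers.

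Define a commutative monoid $M$ by generators and relations. There is a generator $\eta$, and a generator $\xi_{Q,\tau}$ for each compatible set $\tau\subseteq\mathcal P$ of patterns of shape $Q$, including $\tau=\emptyset$. The relations are
\[
q\delta_Q\,\eta=\sum_\tau\xi_{Q,\tau}\quad\text{for each }Q,\qquad
q\eps(p)\,\eta=\sum_{\tau\ni p}\xi_{Q,\tau}\quad\text{for each $p$ of shape }Q.
\]
No side of a relation is an empty sum, so $M$ is conical. Put $u:=q\eta$.

\begin{claim}
$2u\not\leq u$ in $M$.
\end{claim}

Start with $q\eta$ in the free commutative monoid and apply relations one at a time. Let $k_Q,k_p\in\mathbb Z$ count the applications of the respective relations from left to right, minus those from right to left. At each moment the coefficients of $\xi_{Q,\tau}$ and $\eta$ are
\[
k_Q+\sum_{p\in\tau}k_p\geq0\qquad\text{and}\qquad
q\Bigl(1-\sum_Qk_Q\delta_Q-\sum_pk_p\eps(p)\Bigr)\geq0.
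\]
Taking $\tau=\emptyset$ gives $k_Q\geq0$. We show by induction that
\[
\nu:=\sum_p\max(0,-k_p)\,\eps(p)\leq\tfrac12.
\]
If this holds before a step, then $k_Q\delta_Q\leq3/2$ before the step. So $k_Q\leq3/(2\delta_Q)+1<t_Q$ after it. After the step, list each $p$ with $k_p<0$ exactly $-k_p$ times. If the list had $t_Q$ compatible terms of shape $Q$, their set $\tau$ would give $\xi_{Q,\tau}$ a coefficient at most $k_Q-t_Q<0$. By \eqref{classes}, the list therefore has fewer than $n_P$ terms from each class $P$. Now \eqref{sum} gives $\nu\leq1/2$.

Consequently the coefficient of $\eta$ never exceeds $3q/2$. This proves the claim.

Take $Z$ and $\mu$ from Lemma \ref{vmeasure}. We make $Z$ into a structure. Partition it into $q$ clopen sets of measure $\eta$, one for each cell. On the set belonging to $[s]\times[s']$, let $c$ be $s$ followed by zeros. Let $Z_{Q,w}$ be the union of the sets belonging to cells in $R_{Q,w}$, and put $N:=N_Q(w)$ there. Outside the sets $Z_{Q,w}$, let $N$ and $E$ be empty.

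Partition the set $Z_{Q,1}$ belonging to the root into clopen sets $H_{Q,\tau}$ of measure $\xi_{Q,\tau}$. For $p$ of shape $Q$, the set $H_p:=\bigcup_{\tau\ni p}H_{Q,\tau}$ has measure $q\eps(p)\eta$. Fix $\mu$-preserving homeomorphisms $\iota_{Q,w}:Z_{Q,1}\to Z_{Q,w}$, with $\iota_{Q,1}$ the identity. For $z\in H_{Q,\tau}$ put
\[
E(\iota_{Q,w}z):=\bigcup_{p\in\tau}E_p(w),
\]
and put $g\,\iota_{Q,w}z:=\iota_{Q,w'}z$ whenever some $p\in\tau$ has a $g$-edge from $w$ to $w'$. The label of this edge in $Q$ is determined by $g$, so each $g$ is well defined and injective. It is a $\mu$-preserving homeomorphism between clopen sets. Every point of $H_p$ satisfies $p$. Each edge and each $E$-letter comes from an occurrence of a valid pattern with exactly the same labels $N$. Thus all rules hold, except for the ``if'' part of (R1).

It remains to extend each $g\in S'$. Partition the clopen set of those $z$ for which $s_g\subseteq c(z)$ but $gz$ is undefined into clopen sets $W_m$, $\ell_g\leq m\leq m_0$, as follows. Put $z$ into $W_m$ for the greatest $m\in(\ell_g,m_0]$ such that $g\res n\in N(z)$ for some $n\geq f(p_g^m)$. If there is no such $m$, put $z$ into $W_{\ell_g}$.

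Then $\mu(W_m)\leq q\eps(p_g^m)\eta$. For $m=\ell_g$ this follows from $2^{-|s_g|}\leq\eps(p_g)$. For $m>\ell_g$ it follows from the choice of $f$, because $W_m$ is covered by the sets $Z_{Q,w}$ with $Q$ of length greater than $f(p_g^m)$. By Lemma \ref{vmeasure}, we can let $g$ map $W_m$ onto a clopen subset of $H_{p_g^m}$ by a $\mu$-preserving homeomorphism.

These images are disjoint, since the shapes of the $p_g^m$ have different lengths. They miss the previous range of $g$: if $g\in S_i$, these shapes have rank at most $i$, so no pattern of these shapes has a $g$-edge. Hence $g$ remains injective. The new edges obey (R2), and obey (R3) up to $m_0$. Adding edges does not destroy the satisfaction of a pattern. So all selected rules now hold.

Unfolding defines a continuous map $\varphi:Z\to\Omega$ that commutes with $G$ and respects domains, and \eqref{paradox} holds on its range. Therefore
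\[
2u\leq\sum_i\mu(\varphi^{-1}[U_i])=\sum_i\mu(w_i\varphi^{-1}[U_i])\leq u,
\]
a contradiction.
\end{proof}

We now deal with the homeomorphisms that do not come from $G$.

\begin{lemma}\label{split}
There are a Boolean space $Y$ and a continuous surjection $\pi:Y\to X$ such that
\begin{itemize}
\item[(a)] each point of $D$ has exactly one preimage, and $\pi^{-1}[D]$ is dense in $Y$;
\item[(b)] each $w\in G$ lifts to a homeomorphism between the preimages of its domain and its range;
\item[(c)] $Y$ is first countable if $A$ is countable;
\item[(d)] $\Clop(Y)$ is not homogeneous.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in X$ let $\lab(x):=\{c(wx):w\text{ is a vertex of }x\}$. By Lemma \ref{properties}(c), this set is countable if $x$ is in the closure of a countable subset of $D$.

For $\alpha<2^{\aleph_0}$ we shall choose distinct $z_\alpha\in2^\omega\setminus C$ and relatively clopen subsets $T_\alpha$ of $X\setminus c^{-1}(z_\alpha)$. Let $B_\alpha$ be the algebra of subsets of $D$ generated by the traces of the clopen subsets of $X$ and of the sets $w^{-1}T_\beta$, for $w\in G$ and $\beta<\alpha$. Put $Y_\alpha:=\Ult(B_\alpha)$ and $Y:=Y_{2^{\aleph_0}}$. We write $\pi$ for the natural map from any of these spaces onto $X$.

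Unless $c(wx)=z_\beta$, the set $w^{-1}T_\beta$ includes or misses a neighborhood of $x$. So a point $y$ over $x$ is determined by the truth values of the statements
\begin{equation}\label{bits}
D\cap w^{-1}T_\beta\in y,\qquad\text{where }c(wx)=z_\beta.
\end{equation}
Likewise, a sequence whose projection converges to $x$ converges if and only if each of these truth values is eventually constant along it. This gives (a), and we regard $D$ as a dense subspace of every $Y_\alpha$. Its points have countable character there. Statement (b) holds because translation by $w$ carries the traces of the generating sets on its domain to those on its range. If $A$ is countable, then $X$ is metrizable and \eqref{bits} involves only countably many pairs $(w,\beta)$. Then every point of $Y$ is a $G_\delta$, which gives (c).

Let $(\theta_\alpha)_{\alpha<2^{\aleph_0}}$ list all functions from countable subsets of $D$ to $D^\omega$. During the recursion we {\em reserve} elements of $2^\omega$. At first $C$ is reserved, and each stage adds countably many elements. So at any stage fewer than $2^{\aleph_0}$ are reserved.

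At stage $\alpha$, call a choice of an unreserved $z_\alpha$ and of $T_\alpha$ {\em successful} if the following hold in the resulting space $Y_{\alpha+1}$.
\begin{itemize}
\item For each $d\in\dom\theta_\alpha$, the sequence $\theta_\alpha(d)$ converges to a point $k(d)$.
\item For some sequence $(d_n)$ in $\dom\theta_\alpha$, exactly one of $(d_n)$ and $(k(d_n))$ converges.
\end{itemize}
If possible, make a successful choice, fix such a sequence, and reserve $\lab(x)$, where $x\in X$ is the projection of the limit. Otherwise take any unreserved $z_\alpha$ and $T_\alpha:=\emptyset$. In both cases reserve $z_\alpha$.

Let $O$ be as in Lemma \ref{noncompress}, and split it into nonempty clopen sets $O_0$ and $O_1$. To prove (d), suppose that $h$ is a homeomorphism from $Y$ onto $\pi^{-1}[O_0]$. For $d\in D$ put $e(d):=\pi(h(d))$. Let $F$ be the closed set of those $x\in X$ that have no clopen neighborhood $V$ such that $e$ agrees on $V\cap D$ with a single $w\in G$.

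\begin{claim}\label{large}
$F$ is not covered by countably many sets of the form $w^{-1}c^{-1}(z)$.
\end{claim}

Suppose it is. By Lemma \ref{properties}(b), these sets have clopen neighborhoods that are moved by elements of $G$ into pairwise disjoint subsets of $O_1$. By compactness, $F$ has a clopen neighborhood $W\preceq O_1$. Partition $X\setminus W$ into finitely many clopen sets $V_i$ such that $e$ agrees with some $w_i$ on $V_i\cap D$. By density, $V_i\subseteq\dom w_i$ and $w_iV_i\subseteq O_0$.

If $w_iV_i$ meets $w_jV_j$, then the intersection contains some $d\in D$. As $d$ has only one preimage in $Y$, we get $h(w_i^{-1}d)=h(w_j^{-1}d)$, and so $i=j$. Hence $X\setminus W\preceq O_0$ and $X\preceq O$. This contradiction proves the claim.

For $d\in D$ the point $h(d)$ has countable character. Choose $\theta(d)\in D^\omega$ converging to it. Let $\MM$ and $K$ be as in Lemma \ref{properties}(c), with $e,\theta\in\MM$. Put $D_0:=D\cap\MM$ and $\Gamma:=G\cap\MM$. Then $e[D_0]\subseteq K$, and $\theta\res D_0=\theta_\alpha$ for some $\alpha$.

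The choice made at stage $\alpha$ cannot have been successful. If it had been, $k(d)$ would be the projection of $h(d)$. Because of the reservation, \eqref{bits} would show that exactly one of $(d_n)$ and $(h(d_n))$ converges in $Y$. This is impossible for a homeomorphism onto a closed subspace. So the next claim finishes the proof.

\begin{claim}
A successful choice exists at stage $\alpha$.
\end{claim}

Let $\rho$ be the natural map from $X$ onto the metrizable space $\Ult(\Clop(X)\cap\MM)$. For $w\in\Gamma$ we have $c\circ w=c_w\circ\rho$, where $c_w$ is continuous with clopen domain. Remove from $\rho[F]$ all relatively open sets that are covered by countably many fibers of the maps $c_w$. By Claim \ref{large}, a nonempty compact set $F'$ remains, and all these fibers are nowhere dense in $F'$. In particular $F'$ has no isolated points.

Each set $\{(y,y'):c_w(y)=c_{w'}(y')\}$ is closed and nowhere dense in $F'\times F'$. By the Kuratowski--Mycielski theorem \cite[19.1]{kechris}, there is a Cantor set in $F'$ no two distinct points of which form a pair in any of these countably many sets. We thus have $2^{\aleph_0}$ points $x^*\in F$ whose sets $\{c(wx^*):w\in\Gamma\}$ are pairwise disjoint. Fix one whose set contains nothing reserved before stage $\alpha$ and misses $\lab(e(d))$ for all $d\in D_0$.

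Let $(V_n)$ be a decreasing sequence generating the ultrafilter $\rho(x^*)$, and let $(w_n)$ list each element of $\Gamma$ infinitely often. Since $x^*\in F$, elementarity gives $d_n\in V_n\cap D_0$ such that $e(d_n)=w_nd_n$ fails. Write $e_n:=e(d_n)$.

By Lemma \ref{properties}(c), $(d_n)$ converges in $X$ to a point $x\in K$ with $\rho(x)=\rho(x^*)$, and $\lab(x)$ contains no $z_\beta$ with $\beta<\alpha$. Thus $(d_n)$ converges in $Y_\alpha$. We take $z:=c(x)$ as our candidate for $z_\alpha$. Since $z\notin\lab(e(d))$, the limits $k(d)$, $d\in D_0$, exist for every choice of $T_\alpha$. Moreover, $D\cap w^{-1}T_\alpha\in k(d)$ if and only if $we(d)\in T_\alpha$.

If $(e_n)$ does not converge in $X$, then $T_\alpha=\emptyset$ is successful. So assume $e_n\to x'\in K$. Consider the sequences $(wd_n)_n$ with $c(wx)=z$ and the sequences $(we_n)_n$ with $c(wx')=z$. Here necessarily $w\in\Gamma$, so we can list them as $(y_n^i)_n$, $i\in\omega$, with $y_n^0=d_n$. Each is defined for almost all $n$ and satisfies $z\neq c(y_n^i)\to z$.

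Given two infinite sets of indices, we can therefore pass to a subsequence that takes its terms alternately from them, such that for some $l_0<l_1<\dots$
\[
c(y_n^i)\in[z\res l_n]\setminus[z\res l_{n+1}]\qquad\text{for all }i\leq n.
\]
Having done so, choose a clopen neighborhood $W_n$ of $d_n$ that $c$ maps into this difference, and that contains no $y_n^i\neq d_n$ with $i\leq n$. For $J\subseteq\omega$, the set $T:=\bigcup_{n\in J}W_n$ is clopen in $X\setminus c^{-1}(z)$. For $n\geq i$ we have
\begin{equation}\label{mark}
y_n^i\in T\quad\Longleftrightarrow\quad n\in J\text{ and }y_n^i=d_n.
\end{equation}
We take $T_\alpha:=T$, choosing the subsequence and $J$ according to two cases.

Suppose first that some $w\in\Gamma$ satisfies $we_n=d_n$ infinitely often. Then $wx'=x$, so $(we_n)$ is on our list. By the choice of the $d_n$, the equation also fails infinitely often. Choose the subsequence so that it holds exactly for even $n$, and let $J:=\omega$. By \eqref{mark}, $(k(d_n))$ does not converge. If $c(w'x)=z$ and $n$ is large, then \eqref{mark} and Lemma \ref{properties}(a) show that $w'd_n\in T$ if and only if $w'=1$. So $(d_n)$ converges in $Y_{\alpha+1}$.

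Suppose next that there is no such $w$. Only countably many pairs $(w,\beta)$ with $\beta<\alpha$ satisfy $c(wx')=z_\beta$. We may therefore begin by passing to a subsequence along which the projection of $h(d_n)$ to $Y_\alpha$ converges. Let $J$ be the set of even numbers. Then $(d_n)$ does not converge in $Y_{\alpha+1}$. By \eqref{mark}, each listed sequence $(we_n)$ is eventually outside $T$, so $(k(d_n))$ converges.

In both cases the choice is successful.
\end{proof}

Putting the three steps together, we obtain the converse of Corollary \ref{necessary}.

\begin{thm}\label{exact}
For a Boolean algebra $A$ the following are equivalent.
\begin{itemize}
\item[(a)] $|A|\leq2^{\aleph_0}$, and $A$ is $\sigma$-$t$-bounded for all $t\geq2$.
\item[(b)] $A$ embeds regularly into the completion of a nonhomogeneous Boolean algebra satisfying {\rm(i)} and {\rm(iii)}.
\item[(c)] $A$ embeds into the completion of such an algebra.
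\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Corollary \ref{necessary}. Assume (a), and let $Y$ be as in Lemma \ref{split}. Then $\Clop(Y)$ is not homogeneous, and the points of $D$ witness (i).

By Lemma \ref{split}(a), each nonempty open subset of $Y$ includes $\pi^{-1}[U]$ for some nonempty clopen $U\subseteq X$. So the completion of $\Clop(Y)$ is $\RO(X)$, and Lemma \ref{embedding} provides the embedding. By Lemmas \ref{properties}(b) and \ref{split}(b), each point of $Y$ is moved into $\pi^{-1}[U]$ by a homeomorphism between clopen sets, and hence by an autohomeomorphism. This gives (iii).
\end{proof}

For countable $A$ the construction gives a first countable space, and a suitable choice of classes rules out invariant measures.

\begin{thm}\label{nomeasure}
There is a separable, first countable, homogeneous Boolean space $Y$ such that $\Clop(Y)$ is not homogeneous and carries no $\Aut(Y)$-invariant finitely additive probability measure.
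\end{thm}

\begin{proof}
Let $A$ be the clopen algebra of $\{F\subseteq\omega:|F|\leq6\}$, and let $a_i:=\{F:i\in F\}$. Any six of the $a_i$ meet, and no seven distinct ones do. Let $p_i$ be the one-vertex pattern of length $0$ with $E(1)=\{(a_i,0)\}$. These patterns are valid and have the same shape $Q$. Choose the regions so that $\delta_Q=1/2$, that is, $t_Q=6$. Then $P:=\{p_i:i\in\omega\}$ satisfies \eqref{classes} with $n_P=6$. Use $P$ as one class and let all other classes be singletons.

The resulting space $Y$ is first countable, and it is separable because $D$ is countable. As in the last proof, $\Clop(Y)$ is not homogeneous and all orbits are dense. By Lemma \ref{points}, $Y$ is homogeneous.

Suppose that $\mu$ is an invariant probability measure on $\Clop(Y)$. Let $g$ be a homeomorphism between clopen sets and let $y\in\dom g$. Choose $h\in\Aut(Y)$ with $h(g(y))\neq y$. Near $y$, the map $h\circ g$ agrees with an involution of $Y$. So $g$ locally agrees with autohomeomorphisms, and therefore preserves $\mu$.

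Fix $r$ with $2^{-r}\leq\eps_P$, and $s\in2^r$ such that $(c\circ\pi)^{-1}[s]$ has measure at least $2^{-r}$. For each $i$, the lift of some $g\in S$ maps this set into $\pi^{-1}[p_i]$. Thus all sets $\pi^{-1}[p_i]$ have measure at least $2^{-r}$. This is impossible, since no point lies in seven of them.
\end{proof}

It remains to compare our chain conditions with more familiar ones. We use standard algebras of the kind introduced by Gaifman \cite{gaifman} and Bell \cite{bell}.

\begin{corollary}
\begin{itemize}
\item[(a)] For each $t\geq2$ there is a $\sigma$-$t$-linked algebra satisfying {\rm(i)} and {\rm(iii)} that is not $\sigma$-$(t+1)$-bounded. So Theorem \ref{positive} applies to it, while Theorem \ref{old} does not.
\item[(b)] There is a nonhomogeneous algebra satisfying {\rm(i)} and {\rm(iii)} that carries no strictly positive finitely additive probability measure. In particular, its Stone space is not separable.
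\end{itemize}
\end{corollary}

\begin{proof}
For $b:\omega\to\omega\setminus\{0\}$, let $\Delta_b$ consist of the sets $F\subseteq\omega^\omega$ such that for all $n$ and $s\in\omega^n$, the members of $F$ extending $s$ take at most $b(n)$ values at $n$. This is a closed subspace of $2^{\omega^\omega}$. Put $A_b:=\Clop(\Delta_b)$ and $a_r:=\{F:r\in F\}$.

If $b(n)\geq t$ for all $n\geq n_0$, then $A_b$ is $\sigma$-$t$-linked. Indeed, a nonempty basic clopen set has the form $\{F:F_0\subseteq F,\ F_1\cap F=\emptyset\}$, with $F_0\in\Delta_b$ and $F_1$ finite and disjoint. Classify it by some $n\geq n_0$ at which the members of $F_0\cup F_1$ have distinct restrictions, and by the two sets of restrictions. For $t$ basic sets in one class, the union of their sets $F_0$ belongs to all of them.

On the other hand, $\omega^\omega$ is not $\sigma$-compact. So in any countable partition of it, the tree of initial segments of some piece has an infinitely branching node. Hence in any countable partition of $A_b^+$ there are a piece and an $n$ such that the piece contains infinitely many $a_r$, no $b(n)+1$ of which meet. For $b$ constantly $t$, it follows that $A_b$ is not $\sigma$-$(t+1)$-bounded. For every $b$, it follows that $A_b$ has no strictly positive measure.

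For (b), apply Theorem \ref{exact} to $A_b$ with $b(n)=n+1$. A strictly positive measure on the resulting algebra would extend to one on its completion.

For (a), let $b$ be constantly $t$ and construct $X$ from $A_b$ with arbitrary parameters $\eps$ and $f$. Lemmas \ref{unique}--\ref{embedding} use no chain condition. So $\Clop(X)$ satisfies (i) and (iii) and is not $\sigma$-$(t+1)$-bounded. Since $A_b$ is $\sigma$-$t$-linked, the valid patterns of each shape fall into countably many sets in each of which any $t$ are compatible. View compatible valid patterns $p_1,\dots,p_t$ as subtrees of $G$. A common vertex corresponds to the same vertex of the shape, so their union, with the unions of the labels $E$, is a valid pattern. Hence $[p_1]\cap\dots\cap[p_t]\neq\emptyset$. By Lemma \ref{pibase}, $\Clop(X)$ is $\sigma$-$t$-linked.
\end{proof}

Two features of Theorem \ref{exact} cannot be changed. Let $A$ be the Lebesgue measure algebra. It satisfies (a) of that theorem, and its Stone space is nonseparable and has no nontrivial convergent sequences. First, the completion is needed. If $B$ is c.c.c.\ and satisfies (i) and (iii), then a continuous map $\Ult(B)\to\Ult(A)$ is constant near each point of countable character. Its image is therefore separable, and $A$ does not embed into $B$ itself. Second, one cannot require in ZFC that all ultrafilters of $B$ be countably generated. Under $\mathrm{MA}+\neg\mathrm{CH}$, first countable compact c.c.c.\ spaces are separable \cite{juhasz}, so $A$ does not embed into their regular open algebras. We do not know whether this requirement can be met under CH for all algebras as in Theorem \ref{exact}(a).

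\end{document}
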